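\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hom}{\mathtt{Hom}}
\newcommand{\Ho}{\mathtt{H}\,}
\newcommand{\MF}{\mathtt{MF}}
\newcommand{\mf}{\mathtt{mf}}
\newcommand{\Gtl}{\mathtt{Gtl}}
\newcommand{\Fuk}{\mathtt{Fuk}}
\newcommand{\Tw}{\mathtt{Tw}\,}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\mat}[1]{\begin{pmatrix}#1\end{pmatrix}}
\newcommand{\smat}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}

\title{Noncommutative mirror symmetry for arbitrary dimer models}
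\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bocklandt embedded the wrapped Fukaya category of a punctured surface into the matrix factorizations of the Jacobi algebra of the mirror dimer, assuming that this dimer is zigzag consistent and has a perfect matching. We determine what happens for all other dimers. For every dimer on a closed oriented surface, the sphere included, we write down a curved deformation of a model of the Ginzburg dg algebra. We show that its entire category of matrix factorizations is equivalent, up to direct summands, to the derived wrapped Fukaya category. We then prove that the induced functor to the matrix factorizations of the Jacobi algebra is fully faithful if and only if the dimer is zigzag consistent.
\end{abstract}

\maketitle

\section{Introduction}

Homological mirror symmetry predicts that the wrapped Fukaya category of a punctured surface can be described by matrix factorizations. For punctured spheres this is a theorem of Abouzaid, Auroux, Efimov, Katzarkov and Orlov \cite{AAEKO}. Lee \cite{Lee} and Pascaleff and Sibilla \cite{PS} extended it to mirror curves of toric Calabi--Yau threefolds.

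Bocklandt \cite{Bo} found a noncommutative form of this correspondence. A dimer model $Q$ determines a Jacobi algebra $J$ with a central element $\ell$, and also a punctured surface $S^\vee$. Every arrow gives both a matrix factorization of $\ell$ and an arc in $S^\vee$. The main theorem of \cite{Bo} says that the two resulting $A_\infty$-categories agree if $Q$ is zigzag consistent and has a perfect matching.

Cho, Hong and Lau \cite{CHL} constructed the comparison functor for every dimer by Floer theory, and removed the perfect matching from the $\Z_2$-graded statement. Their proof that the functor is an embedding still uses consistency. So does the later work on deformations \cite{BK} and on closed strings \cite{Wo,CHJL}. The hypothesis is restrictive: it excludes all dimers on the sphere, and it is destroyed by subdividing a single arrow.

In this paper we remove the hypothesis and we determine exactly what it is needed for. Our first result concerns the preprojective algebra $\Pi$ of $Q$, with the starred arrows in odd degree. With the differential that sends $a^*$ to the Jacobi relation of $a$, it is a model for the Ginzburg dg algebra \cite{Gi}. The element $\ell$ is central in $\Pi$ only up to homotopy. We give a cubic formula for such a homotopy, and adding it to the differential makes $\Pi$ a curved algebra with quotient $(J,\ell)$. Theorem \ref{main} says that \emph{for every dimer $Q$ the arrow factorizations over $\Pi$ and the arcs in $S^\vee$ form quasi-isomorphic $A_\infty$-categories, and that the former split-generate all matrix factorizations}. Hence
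\[
\Tw\Fuk(S^\vee)\simeq\MF(\Pi)\qquad\text{up to direct summands.}
\]

Our second result is the converse of Bocklandt's theorem. Theorem \ref{converse} says that \emph{the composite functor $\Fuk(S^\vee)\to\MF(\Pi)\to\MF(J)$ is fully faithful if and only if $Q$ is zigzag consistent}. Neither theorem makes any assumption on the genus or on perfect matchings.

The smallest example is a triangle on the sphere. Its mirror is the torus with one puncture, which is not the mirror of any consistent dimer. Over the Jacobi algebra all morphism spaces have finite-dimensional cohomology, so the wrapping around the puncture is lost. The curved algebra is $\C[x,y]\rtimes\Z_3$ with $y$ odd, $dx=0$, $dy=-xy^2$ and $\ell=x^3$, and the powers of $y$ restore the wrapping.

Several ideas come from earlier work. The description of a polygon by graded factorizations of $x^n$ and the gluing of Fukaya categories from polygons are due to Dyckerhoff and Kapranov \cite{DK} and to Haiden, Katzarkov and Kontsevich \cite{HKK}. Curved dg mirrors were proposed in general in \cite{CHL}; we do not compare $\Pi$ with that construction. We prove generation through compact objects, as Dyckerhoff does in \cite{Dy}. The converse uses the downstream wedges of Muller and Speyer \cite{MS}. Note that matrix factorizations of curved algebras are sensitive to the choice of model \cite{Po}, and Theorem \ref{main} is a statement about the explicit algebra $\Pi$.

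The paper is organized as follows. After fixing conventions on curved algebras and dimers, we construct the curved structure on $\Pi$ and study its arrow factorizations. This leads to mirror symmetry for all dimers. We then return to the Jacobi algebra and prove that consistency is necessary, and we finish with two examples. The calculation of the morphism spaces is postponed to an appendix.

\section{Curved algebras and $A_\infty$-categories}

We work over $\C$. Gradings are by $\Z_2$ unless stated otherwise, commutators are graded, and $A_\infty$-categories are strictly unital.

\subsection{Matrix factorizations}
A \emph{curved algebra} \cite{Po} is a graded algebra $B$ with an odd derivation $d$ and an even element $\ell$ such that $d\ell=0$ and $d^2u=u\ell-\ell u$. We can then form the algebra $B\langle\partial\rangle=B\oplus B\partial$, where $\partial$ is odd, $[\partial,u]=du$ and $\partial^2=-\ell$. A \emph{curved module} is a graded module over $B\langle\partial\rangle$. The $B$-linear maps between two curved modules form a complex, whose differential is the commutator with $\partial$. The dg category $\MF(B)$ consists of the curved right modules that are finitely generated and projective over $B$. For $d=0$ these are the usual matrix factorizations.

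Let $e_v$ be even idempotents with $de_v=0$. A factorization on $\bigoplus_ie_{v_i}B[\epsilon_i]$ is given by an odd matrix
\[
\nabla=\diag\big((-1)^{\epsilon_i}\partial e_{v_i}\big)+(\text{a matrix over }B)\qquad\text{with}\qquad\nabla^2=0 .
\]
Here an entry $u$ in position $(i,j)$ has parity $|u|+\epsilon_i+\epsilon_j$. Morphisms are matrices over $B$, composed by the ordinary matrix product, and $Df=\nabla f-(-1)^{|f|}f\nabla$.

\subsection{Gluing functors}
The free product of two categories with the same objects is their coproduct among categories with this set of objects.

\begin{lemma}\label{glue}
Let $\cG$ be a minimal $A_\infty$-category without zero objects, whose underlying category is the free product of two $A_\infty$-subcategories $\cG^\pm$. Let $F^\pm:\cG^\pm\to\cM$ be $A_\infty$-functors to a dg category that agree on objects. Then there is an $A_\infty$-functor $\cG\to\cM$ that restricts to $F^\pm$ on cohomology.
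\end{lemma}
\begin{proof}
Every $A_\infty$-category has a dg envelope. This is a quasi-isomorphism $\cG\to U\cG$ that is universal among $A_\infty$-functors to dg categories \cite{COS}; the construction works for $\Z_2$-gradings as it does for $\Z$-gradings. We obtain dg functors
\[
U\cG\longleftarrow U\cG^+*U\cG^-\longrightarrow\cM .
\]
Choose subcomplexes of $U\cG^\pm$ complementary to the identities. The free product is the direct sum of the identities and the alternating tensor products of these subcomplexes. By the K\"unneth formula the left arrow is a quasi-isomorphism, so it has an $A_\infty$-inverse up to homotopy.
\end{proof}

\section{Dimers and gentle categories}

\subsection{Dimers}
A \emph{dimer} is a finite quiver $Q$ embedded in a closed connected oriented surface $S$, such that the complement consists of discs, each bounded by an oriented cycle of length at least $3$. These \emph{faces} are positive or negative according to whether the cycle is counterclockwise or clockwise. Paths are composed from right to left, and $h(a)$, $t(a)$ are the head and tail of $a$.

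For an arrow $a$ let $\bar a^\pm$ be the path that completes $a$ to its positive or negative face. Let $t^\pm(a)$ and $h^\pm(a)$ be the corners of that face at the tail and the head of $a$. We drop $a$ from this notation when it is clear. For a corner $\kappa$ let $c_\kappa$ be the boundary cycle that starts there, so $c_{t^\pm}=\bar a^\pm a$ and $c_{h^\pm}=a\bar a^\pm$.

The \emph{Jacobi algebra} is $J=\C Q/(\bar a^+-\bar a^-)$. It has a basis of equivalence classes of paths, and in $J$ we write $\bar a=\bar a^\pm$. Choose a corner $\kappa_v$ at every vertex $v$ and put $\ell=\sum_vc_{\kappa_v}$. This element is central in $J$, so $(J,0,\ell)$ is a curved algebra. A \emph{perfect matching} is a set of arrows that contains exactly one arrow of every face.

\subsection{Zigzag paths}
A positive or negative \emph{turn} $(a,b)$ is a corner of a face of that sign at which $b$ follows $a$. The face then reads $rba$, and we call the nontrivial path $r$ the \emph{complement} of the turn. A \emph{zigzag path} from $a_0$ to $a_n$ is a sequence of $n\ge0$ turns $(a_0,a_1),\dots,(a_{n-1},a_n)$ with alternating signs. Every arrow starts two infinite zigzag rays. The dimer is \emph{zigzag consistent} if, in the universal cover, the $i$th arrow of one ray equals the $j$th arrow of the other only for $i=j=0$.

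\subsection{The mirror surface}
The mirror dimer $Q^\vee$ has the same arrows and positive faces as $Q$, and its negative faces are those of $Q$ read backwards \cite[\S9]{Bo}. Its vertices are the zigzag cycles of $Q$. Let $S^\vee$ be its surface, punctured at the vertices.

In terms of $Q$, the gentle category $\Gtl(Q^\vee)$ has the arrows as objects. The zigzag paths from $a$ to $b$ form a basis of $\Hom(b,a)$, and every turn is odd. The product of two zigzag paths is their concatenation if this is a zigzag path, and zero otherwise. We orient $S^\vee$ so that wrapping agrees with this direction of the morphisms. We use the following facts.

\begin{theorem}[{\cite[\S\S6--7]{Bo}, see also \cite{HKK}}]\label{gentle}
The category $\Gtl(Q^\vee)$ has a minimal $A_\infty$-structure with these properties.
\begin{enumerate}
\item The identities and turns of a face of length $n$ span an $A_\infty$-subcategory. Its only nonzero higher products are the products of $n$ successive turns, which equal $\pm1$.
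\item It is quasi-isomorphic to the full subcategory of the wrapped Fukaya category $\Fuk(S^\vee)$ formed by the arrows of $Q^\vee$, and these generate $\Fuk(S^\vee)$.
\end{enumerate}
\end{theorem}

\section{A curved structure on the preprojective algebra}

\subsection{The algebra}
For every arrow $a$, which is even, add an odd arrow $a^*$ in the opposite direction. We call the $a$ and $a^*$ \emph{letters}. The preprojective algebra $\Pi$ is the quotient of the resulting path algebra by the elements
\[
m_v=\sum_{h(a)=v}aa^*-\sum_{t(a)=v}a^*a\qquad(v\in Q_0).
\]

\begin{lemma}\label{koszul}
The algebra $\Pi$ is a direct sum of left $\C Q$-modules of the form $\C Qe_v$. The complex given by its generators and relations,
\[
0\to\bigoplus_v\Pi e_v\otimes e_v\Pi\to\bigoplus_{\text{letters }x}\Pi e_{h(x)}\otimes e_{t(x)}\Pi\to\bigoplus_v\Pi e_v\otimes e_v\Pi\to\Pi\to0,
\]
is exact.
\end{lemma}
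\begin{proof}
Choose an arrow $a_v$ out of every vertex, and order the words so that $a_v^*a_v$ is the leading word of $m_v$. These words do not overlap. So the words that avoid them form a basis \cite{Be} and the complex is exact \cite{An,EE}. The basis is stable under left multiplication by unstarred letters, which gives the first claim.
\end{proof}

\subsection{The differential}
Define odd elements $\eta_\kappa\in e_v\Pi e_v$ for the corners $\kappa$ at $v$ by
\begin{equation}\label{eta}
\eta_{\kappa_v}=0,\qquad \eta_{t^-}-\eta_{t^+}=a^*a,\qquad\eta_{h^-}-\eta_{h^+}=aa^* .
\end{equation}
Around $v$ the signs of the corners alternate, and so do heads and tails. The equations are therefore solvable precisely because $m_v=0$. Put
\[
da=a\eta_{t^\pm}-\eta_{h^\pm}a,\qquad da^*=\bar a^+-\bar a^--\eta_{t^\mp}a^*-a^*\eta_{h^\pm}.
\]
By \eqref{eta} both choices of sign give the same result.

\begin{lemma}\label{curved}
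These formulas make $(\Pi,d,\ell)$ a curved algebra. The elements $\partial_\kappa=\partial e_v+\eta_\kappa$ of $\Pi\langle\partial\rangle$ satisfy
\begin{equation}\label{rel}
\begin{gathered}
\partial_\kappa^2=-c_\kappa,\qquad \partial_{t^-}-\partial_{t^+}=a^*a,\qquad\partial_{h^-}-\partial_{h^+}=aa^*,\\
\partial_{h^\pm}a=a\partial_{t^\pm},\qquad\partial_{t^\mp}a^*+a^*\partial_{h^\pm}=\bar a^+-\bar a^- .
\end{gathered}
\end{equation}
\end{lemma}
\begin{proof}
View $d$ first as a derivation from the path algebra to $\Pi$, and put $\Theta_\kappa=c_\kappa+\eta_\kappa^2$. Then
\[
d(a^*a)=(\bar a^+-\bar a^-)a-\eta_{t^-}a^*a-a^*a\,\eta_{t^+}=\Theta_{t^+}-\Theta_{t^-},
\]
and in the same way $d(aa^*)=\Theta_{h^+}-\Theta_{h^-}$. Every corner lies next to one head and one tail, so $dm_v=0$ and $d$ descends to $\Pi$. The same formulas show that $\Theta_\kappa+d\eta_\kappa$ is constant around $v$, so it equals $\ell e_v$.

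Put $d_{\lambda\kappa}u=du+\eta_\lambda u-(-1)^{|u|}u\eta_\kappa$. Then
\[
d_{\lambda\kappa}^2u=d^2u+(\ell-c_\lambda)u-u(\ell-c_\kappa).
\]
So for every letter $u$ we must find corners with $d_{\lambda\kappa}^2u=uc_\kappa-c_\lambda u$. We have $d_{h^\pm t^\pm}a=0$. This settles $u=a$, and it shows that every path along a face is closed with respect to its end corners. In particular $d\ell=0$. Finally $d_{t^-h^+}a^*=\bar a^+-\bar a^-$, and
\[
d_{t^-h^+}(\bar a^+-\bar a^-)=a^*a\,\bar a^+-\bar a^-aa^*=a^*c_{h^+}-c_{t^-}a^* .
\]
The relations \eqref{rel} now follow from the definitions.
\end{proof}

A different choice of the $\kappa_v$ only changes $\partial$ by an element of $\Pi$, so it does not affect $\MF(\Pi)$. Setting all $a^*=0$ gives a morphism of curved algebras $\Pi\to J$.

\begin{remark}
Write $d=d'+d''$, where $d'$ raises the number of starred letters by one and $d''$ lowers it by one. Then $d''a=0$ and $d''a^*=\bar a^+-\bar a^-$, while $d'$ is a homotopy that makes $\ell$ central. The Ginzburg dg algebra is free on the letters and on loops $t_v$ with differential $m_v$. It maps quasi-isomorphically onto $(\Pi,d'')$. Indeed, filter by the number of stars and then by leading words, counting $t_v$ as $a_v^*a_v$. The differential becomes $t_v\mapsto a_v^*a_v$, and its cohomology is spanned by the basis of Lemma \ref{koszul}.
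\end{remark}

\section{Matrix factorizations from arrows}

\subsection{Objects and morphisms}
On $e_{t(a)}\Pi\oplus e_{h(a)}\Pi[1]$ consider the matrices
\[
\nabla_a^\pm=\mat{\partial_{t^\pm}&\bar a^\pm\\a&-\partial_{h^\pm}},\qquad g_a=\mat{1&a^*\\0&1}.
\]
The relations \eqref{rel} give $(\nabla_a^\pm)^2=0$ and $g_a\nabla_a^+=\nabla_a^-g_a$. We get two factorizations $P_a^\pm$, which we identify by $g_a$. Put $P_a=P_a^+$, and let $\mf(\Pi)$ be the full subcategory on these objects.

A turn $(a,b)$ of sign $\pm$ with complement $r$ gives a closed odd morphism
\[
\beta=\mat{0&-r\\1&0}:P_b^\pm\to P_a^\pm .
\]
As a morphism $P_b\to P_a$, a negative turn thus gives $g_a^{-1}\beta g_b$. For a zigzag path $Z$ let $\zeta(Z)$ be the product of the morphisms of its turns. Over $J$ these objects and morphisms are those of \cite[\S8]{Bo}, up to signs and our use of right modules. We keep the same names for them.

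\begin{proposition}\label{basis}
The $\zeta(Z)$, for $Z$ a zigzag path from $a$ to $b$, form a basis of $\Ho\Hom_\Pi(P_b,P_a)$. If $\Pi$ is completed with respect to path length, the cohomology becomes $\prod_Z\C\zeta(Z)$.
\end{proposition}

The proof is in Appendix \ref{app}.

\subsection{A single face}
Let $f$ be a face of length $n$. Let $K_f$ be the path algebra of the cyclic quiver formed by its corners and arrows, with $d=0$ and $\ell=\sum_{\kappa\in f}c_\kappa$. The same matrices define $P_a$ for $a\in f$, the morphisms $\beta$, and a category $\mf(K_f)$. By \eqref{rel}, substituting $\partial_\kappa$ for $\partial e_\kappa$ gives a dg functor $\mf(K_f)\to\mf(\Pi)$.

Curved $K_f$-modules that are projective, of any rank, are $\Z_n$-graded factorizations of $x^n$. Taking cokernels identifies their homotopy category with the stable module category of the self-injective algebra $K_f/(\ell)$. The $P_a$ correspond to the simple modules. The next lemma is well known \cite{DK}.

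\begin{lemma}\label{face}
There is a quasi-isomorphism from the category in Theorem \ref{gentle}(1) to $\mf(K_f)$ that sends each turn to a nonzero multiple of its $\beta$.
\end{lemma}
\begin{proof}
The extensions between simple modules show that the identities and the $\beta$ form a basis of the cohomology. Give the arrows degree $2/n$, so that each $\beta$ has degree $1-2/n$, and take a homogeneous minimal model. The product of $j\ge2$ successive $\beta$'s has degree $2-2j/n$. It can be a multiple of an identity only if $j\equiv0$, and of some $\beta$ only if $j\equiv1$ modulo $n$. So it vanishes unless $j=n$.

The $A_\infty$-relations for $n+1$ successive $\beta$'s determine all the remaining coefficients from one of them. If they were zero, there would be a module supported on a single object. This is impossible because each $P_a$ is generated by the others, as one sees from a composition series of a projective $K_f/(\ell)$-module. It remains to rescale one $\beta$.
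\end{proof}

\subsection{Generation}

\begin{proposition}\label{generate}
In $\mathtt{H}^0\MF(\Pi)$ every object is a direct summand of a twisted complex of the $P_a$.
\end{proposition}
\begin{proof}
By duality we may work with left modules. Let $X$ and $Y$ be curved left modules, with $X$ projective over $\Pi$ of any rank. Write $X_v=e_vX$, and let $X_a^\pm$ be the complex $X_{t(a)}\oplus X_{h(a)}[1]$ with differential $\nabla_a^\pm$. This is the complex of morphisms from the dual of $P_a^\pm$ to $X$. For a face $f$, the sum $X_f$ of the $X_v$ over the corners of $f$ is a curved $K_f$-module through the $\partial_\kappa$. Lemma \ref{koszul} has two consequences.

(a) $X_f$ is projective over $K_f$, because the arrows of $f$ act injectively on paths and increase their length. Hence any linear maps $X_{t(a)}\to Y_{h(a)}$ for $a\in f$ can be written as $a\phi_{t^\pm}-\phi_{h^\pm}a$, where $\pm$ is the sign of $f$.

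(b) The sequence
\[
\prod_v\Hom_\C(X_v,Y_v)\xrightarrow{k_0}\prod_{x}\Hom_\C(X_{t(x)},Y_{h(x)})\xrightarrow{k_1}\prod_v\Hom_\C(X_v,Y_v)\to0
\]
is exact, where $k_0(\phi)_x=x\phi-\phi x$ and
\[
k_1(\chi)_v=\sum_{h(a)=v}(a\chi_{a^*}+\chi_aa^*)-\sum_{t(a)=v}(a^*\chi_a+\chi_{a^*}a).
\]
We use this for even $\phi$, and for $\chi_x$ of the parity of $x$.

Let $E=\prod_a\Hom_\C(X_a^+,Y_a^-)$, whose elements are families of $2\times2$ matrices $\psi_a$. Define a surjection $\sigma$ from $E$ to a graded vector space $V$ by recording all lower left entries and all sums
\[
\sigma_v(\psi)=\sum_{t(a)=v}(\psi_a)_{11}-(-1)^{|\psi|}\sum_{h(a)=v}(\psi_a)_{22}.
\]
For a family $\phi=(\phi_\kappa)$ put $\phi_a^\pm=\diag(\phi_{t^\pm},(-1)^{|\phi|}\phi_{h^\pm})$ and $\Delta(\phi)_a=g_a\phi_a^+-\phi_a^-g_a$. We claim that
\begin{equation}\label{MV}
0\to\Hom_\Pi(X,Y)\to\prod_f\Hom_{K_f}(X_f,Y_f)\xrightarrow{\Delta}E\xrightarrow{(\sigma,\sigma D)}V\oplus V[1]\to0
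\end{equation}
is an exact sequence of complexes. The last term has the acyclic differential $(p,q)\mapsto(q,0)$.

After shifting $Y$ it suffices to consider even elements. The even elements of $\ker\sigma$ are the families
\[
\psi_a=\mat{\phi_{t^+}-\phi_{t^-}&a^*\phi_{h^+}-\phi_{t^-}a^*-\chi_{a^*}\\0&\phi_{h^+}-\phi_{h^-}}
\]
with arbitrary even maps $\phi_\kappa$ and odd maps $\chi_{a^*}$. Put $\chi_a^\pm=a\phi_{t^\pm}-\phi_{h^\pm}a$. The case $\chi_a^\pm=\chi_{a^*}=0$ gives $\Delta(\phi)$. So $\ker\Delta=\Hom_\Pi(X,Y)$ and $\sigma\Delta=0$, and hence also $\sigma D\Delta=0$.

The lower left entry of $D\psi_a=\nabla_a^-\psi_a-\psi_a\nabla_a^+$ is $\chi_a^+-\chi_a^-$. Suppose that $\chi_a^+=\chi_a^-=\chi_a$ for all $a$, and put $\nu_\kappa=[\partial_\kappa,\phi_\kappa]$. By \eqref{rel} the diagonal entries of $D\psi_a$ are
\[
a^*\chi_a+\chi_{a^*}a+\nu_{t^+}-\nu_{t^-}\qquad\text{and}\qquad-a\chi_{a^*}-\chi_aa^*-\nu_{h^+}+\nu_{h^-}.
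\]
The $\nu_\kappa$ cancel around each vertex, so $\sigma_v(D\psi)=-k_1(\chi)_v$. If $\sigma D\psi=0$, then $\chi=k_0(\phi^0)$ by (b), and $\psi=\Delta(\phi-\phi^0)$. By (a) the $\chi_a^\pm$ can be prescribed freely, and $k_1$ is onto, so $\sigma D$ maps $\ker\sigma$ onto $V$. This proves the claim.

Now suppose that all $X_a^\pm$ are acyclic. The $K_f/(\ell)$-module that corresponds to $X_f$ has no $\operatorname{Ext}^1$ from any simple module, so it is injective and $X_f$ is contractible. For $Y=X$ the last three terms of \eqref{MV} are then acyclic, so $X$ is contractible. Thus the duals of the $P_a$ are compact generators of the homotopy category of all projective curved left modules. The finitely generated ones are compact, so they lie in the thick subcategory of these generators \cite{Ne}.
\end{proof}

\section{Mirror symmetry for every dimer}

\begin{theorem}\label{main}
Let $Q$ be any dimer.
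\begin{enumerate}
\item There is an $A_\infty$-quasi-isomorphism $\Gtl(Q^\vee)\to\mf(\Pi)$. It sends $a$ to $P_a$, and on cohomology it sends each zigzag path $Z$ to a nonzero multiple of $\zeta(Z)$.
\item It induces an equivalence between the idempotent completions of $\mathtt{H}^0\Tw\Fuk(S^\vee)$ and $\mathtt{H}^0\MF(\Pi)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\cG^\pm\subset\Gtl(Q^\vee)$ be spanned by the identities and the turns of sign $\pm$. Every arrow lies in one face of each sign, so $\cG^\pm$ is the disjoint union of the categories of these faces. Zigzag paths are the alternating words in positive and negative turns, so the underlying category of $\Gtl(Q^\vee)$ is the free product of $\cG^+$ and $\cG^-$.

Lemma \ref{face} gives functors $\cG^\pm\to\mf(\Pi)$, and Lemma \ref{glue} combines them. The result is a quasi-isomorphism by Proposition \ref{basis}. Part (2) follows from Theorem \ref{gentle}(2) and Proposition \ref{generate}.
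\end{proof}

\begin{remark}
If $Q$ has a perfect matching, give its arrows degree $2$ and the other arrows degree $0$, and put $|a^*|=1-|a|$. Then $d$ has degree $1$ and all constructions are homogeneous. This includes Lemma \ref{face}, since two gradings of $K_f$ with $|\ell|=2$ differ by shifts of the vertices. Part (1) then holds with the $\Z$-grading of \cite{Bo}, in which a turn $(a,b)$ has degree $1-|a|$.
\end{remark}

\section{The Jacobi algebra and consistency}

\begin{theorem}\label{converse}
For a dimer $Q$ the following are equivalent.
\begin{enumerate}
\item $Q$ is zigzag consistent.
\item For all arrows $a,b$ the $\zeta(Z)$ form a basis of $\Ho\Hom_J(P_b,P_a)$.
\item The functor $\Gtl(Q^\vee)\to\MF(\Pi)\to\MF(J)$ is fully faithful on cohomology.
\end{enumerate}
\end{theorem}

The implication (1)$\Rightarrow$(2) is Bocklandt's calculation \cite[\S8.3]{Bo}, and (2)$\Leftrightarrow$(3) follows from Theorem \ref{main}. In the rest of this section we assume that (2) holds and that $Q$ is inconsistent, and we derive a contradiction. We first find two zigzag paths whose morphisms differ in a single entry. This forces each of them to lie on the boundary of an immersed surface, and we show that such surfaces cannot exist.

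From now on all morphisms are over $J$. If a zigzag path $a_0,\dots,a_n$ has complements $r_0,\dots,r_{n-1}$, then
\begin{equation}\label{slide}
a_ir_i=\bar a_{i+1}=r_{i+1}a_{i+2}.
\end{equation}
For odd $n$ we have $\zeta=\pm\smat{0&-q\\p&0}$, where $q=r_0r_2\cdots r_{n-1}$ is the \emph{outer path} and $p=r_1r_3\cdots r_{n-2}$ is the \emph{inner path}. By \eqref{slide}, $a_0q=p\,\bar a_n$.

Let $\tilde S$ be the universal cover of $S$, with an invariant metric of constant curvature. For every turn, join the midpoints of its two arrows inside its face. These segments form oriented \emph{strands}, which follow the zigzag paths and cross at the arrows. They cut $\tilde S$ into \emph{regions}, one for every vertex and one for every face. A positive turn has its face region on the left, and a negative turn has it on the right. At a crossing $e$, the region of $h(e)$ lies between the two outgoing rays.

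\subsection{A smallest bigon}
The next lemma does not use (2). It is close to known results on consistency \cite{Bo2,IU} and on dimers in a disc \cite{CKP}.

\begin{lemma}\label{bigon}
In $\tilde S$ there are arrows $a,b$ and zigzag paths $Z^+,Z^-$ from $a$ to $b$, such that the first and last turns of $Z^\pm$ have sign $\pm$ and the two inner paths are equal in $J$.
\end{lemma}
\begin{proof}
\emph{Step 1: the disc.} Call an embedded disc \emph{bad} if it is bounded by a closed strand, by a piece of strand that returns to its initial crossing (a monogon), or by two pieces that both run from one crossing to another (a bigon). Bad discs exist because $Q$ is inconsistent. Let $B$ be one with the fewest regions.

Suppose that a corner of $B$ is concave. Prolong a side into $B$, forwards or backwards, until it meets itself or $\partial B$. This produces a smaller bad disc, so all corners are convex. If $B$ is a monogon, its corner lies in a face region, and the second side of that region starts a strand that enters $B$. This strand meets itself or reaches a later point of $\partial B$, which again gives a smaller bad disc. If $\partial B$ is a closed strand, any entering strand does the same. Hence $B$ is a convex bigon from $a$ to $b$. Its sides $Z^\pm$ have first and last turns as required, and both inner paths run from $s=t(b)$ to $h(a)$.

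\emph{Step 2: a matching.} Thicken $B$ slightly and remove a small neighbourhood of $b$, to get a disc $B'$. By minimality, the two rays from a crossing $e$ in $B'$ are simple and disjoint until they leave $B'$. Following \cite{MS}, let $W(e)$ be the part of $B'$ that they cut off on the side of $h(e)$. Call $e$ \emph{matched} if $W(e)$ contains the region of $s$. For $e\ne b$ on $\partial B$, one ray follows $\partial B$ to its end, where it borders $s$. So such an arrow is matched if and only if its head lies in $B$.

Consider a face region in $B$. Its side from $e$ to $e'$ starts a ray of $e$, which continues as a ray of $e'$. The wedges $W(e)$ and $W(e')$ lie on opposite sides of this continuation. So the sum of the indicator functions of the face region and of the wedges of its arrows is constant on $B'$. On the face region it equals $1$. Hence the face has exactly one matched arrow.

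Now let $v\ne s$ be a vertex in $B$ of valence $2m$. For the same reason, the sum of the indicator functions of the wedges around $v$, minus that of the region of $v$, is constant. On this region it equals $m-1$. So $m-1$ arrows at $v$ are matched. No two of them share a corner, so exactly two corners at $v$ are \emph{free}, that is, not next to a matched arrow. It follows that the unmatched arrows into $v$ form a nonempty fan, in which neighbours are separated by one matched arrow $e$ out of $v$. Such an $e$ lies in the interior of $B$, and the two neighbours are the last arrows of the unmatched paths $\bar e^\pm$.

\emph{Step 3: induction.} There is no unmatched oriented cycle in $B$. To see this, give free corners angle $\pi$ and all others angle $0$. A face of length $n$ has angle sum $(n-2)\pi$, a vertex other than $s$ has total angle $2\pi$, and an unmatched path has angle $\pi$ on each side. An unmatched cycle cannot pass through $s$, because all arrows into $s$ are matched. It cannot enclose $s$ either, because $b$ joins $s$ to $\partial B$. A simple such cycle would therefore contradict the Gauss--Bonnet formula.

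Unmatched arrows with head in $B$ have their tail in $B$. By induction along them, using the fans, every vertex of $B$ is reached from $s$ by an unmatched path, and any two such paths are equal in $J$. The inner paths are unmatched, because every face they run along has its matched arrow on $\partial B$. So they are equal.
\end{proof}

\subsection{Special strands}
Extend $Z^+$ or $Z^-$ to a zigzag path $Z=(a_i)_{i\in\Z}$ with $a_0=a$ and $a_n=b$. We call $Z$ and its deck translates \emph{special strands} of sign $+$ or $-$. The \emph{outer path} $\cdots r_{-2}r_0r_2\cdots$ runs against $Z$. It lies on the left of $Z$ for sign $+$ and on the right for sign $-$.

Choose an even $N\ge n+3$ such that a deck transformation $\gamma$ shifts $Z$ by $N$ steps. Let $q=r_0r_2\cdots r_{n-1}$, let $q'$ be the outer path of the other side of the bigon, and put $u=r_{n+1}r_{n+3}\cdots r_{N-2}$. Then $qu$ is one period of the outer path of $Z$. In $J$ we have
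\begin{equation}\label{three}
aq=aq',\qquad q'u\in Jr_{N-1}a,\qquad q'uq'\in J\ell .
\end{equation}
The first relation holds because the inner paths agree. For the second, note that the last turn of the other side lies in the same face as $(a_n,a_{n+1})$. So $q'$ starts with $a_{n+1}$, and we can apply \eqref{slide} repeatedly. For the third, note that the first turn of the other side lies in the same face as $(a_{N-1},a)$. So $r_{N-1}aq'$ runs around that whole face.

The number of arrows that a path has in a perfect matching is not changed by the Jacobi relations. Deriving \eqref{three} involves only finitely many faces, so we obtain the following.

\begin{lemma}\label{meets}
There is an $R>0$ such that any set of arrows that contains exactly one arrow of each face within distance $R$ of $Z$ meets every stretch $quq$ of the outer path of $Z$. \qed
\end{lemma}

Below, \emph{far} means at a distance that is large compared with $R$ and with the diameters of the faces.

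\subsection{The surface bounded by a special strand}
Consider the left module
\[
M=\varinjlim_j\,Je_{t(a_{2j})}/Ja_{2j},
\]
where the maps are right multiplication by $r_{2j}$. It is killed by $\ell$. It has a basis consisting of the nonzero classes of paths $w\,r_{2j}r_{2j+2}\cdots$, which have an end but no beginning. Two such paths give the same basis element only if they are related by finitely many substitutions $\bar e^+\leftrightarrow\bar e^-$. Let $o_j$ be the class of $r_{2j}r_{2j+2}\cdots$. For an arrow $e$ of $Q$ let $M_e$ be the complex $M_{t(e)}\rightleftarrows M_{h(e)}$ with maps $e$ and $\bar e$.

\begin{lemma}\label{tate}
The cohomology of $M_e$ has a basis formed by the elements $o_j\in M_{t(e)}$ for which $a_{2j}$ lies over $e$, and the elements $o_j\in M_{h(e)}$ for which $a_{2j-1}$ lies over $e$.
\end{lemma}
\begin{proof}
Let $\theta=\zeta(a_n,\dots,a_N)$ and $\xi=\zeta(a_0,\dots,a_n)\theta$. The product of $\theta$ with the morphism of the other side of the bigon contains two successive turns of one face, so it is exact by Lemma \ref{face}. By Lemma \ref{bigon}, $\xi$ is therefore cohomologous to
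\[
\xi'=\pm\mat{0&q-q'\\0&0}\theta=\pm\mat{(q-q')u&0\\0&0}.
\]
Taking the first column is a surjection of complexes $\Hom_J(P_a,P_e)\to(Je_{t(a)}/Ja)_e$. By \eqref{three}, right multiplication by $\xi'$ kills its kernel and acts on its target as $\pm qu$. Passing to the direct limit, we find that $\Ho M_e$ is the direct limit of $\Ho\Hom_J(P_a,P_e)$ along $\xi$.

By (2) this limit has one basis element for every $i\in\Z$ with $a_i$ over $e$. It is represented by $\zeta(a_i,\dots,a_{kN})$ for large $k$, whose first column gives $\pm o_{\lceil i/2\rceil}$.
\end{proof}

The maps $e$ and $\bar e$ send basis elements to basis elements or to zero. By Lemma \ref{tate} their kernels are spanned by basis elements, so distinct basis elements never have the same nonzero image. Join basis elements $x\in M_{t(e)}$ and $y\in M_{h(e)}$ by an \emph{unmatched edge} if $y=ex$, and by a \emph{matched edge} if $x=\bar ey$. At a basis element over $v$, every head or tail at $v$ then belongs to exactly one edge. The only exceptions are the head of $a_{2j-1}$ and the tail of $a_{2j}$ at $o_j$. We call these \emph{loose half-edges}.

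Now walk along edges around a face. If the walk contains a matched edge, then it closes up after one round and its other edges are unmatched. If it does not, then it ends at loose half-edges in both directions, because $\ell M=0$. In that case it is either the path $r_{2j}$ from $o_{j+1}$ to $o_j$, or the single corner $(a_{2j-1},a_{2j})$ at $o_j$.

Take a vertex region for every basis element, and a face region for every closed walk and every path $r_{2j}$. Glue them along the corners that occur in these walks. The unglued sides are exactly the turns of $Z$. We obtain a connected surface $\Omega_Z$ with the following properties.
\begin{itemize}
\item It is immersed in $\tilde S$, and its boundary is a single line that traverses $Z$. Near this line it lies on the side of the outer path.
\item Paths in $\tilde S$ can be lifted until the lift reaches the boundary. Over a half-plane far from $Z$ the surface is therefore a union of sheets. On each sheet the matched edges form a perfect matching.
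\item The outer path lifts to an unmatched path along the boundary.
\item The shift $o_j\mapsto o_{j+N/2}$ gives an automorphism $\tau$ that covers $\gamma$ and translates the boundary.
\end{itemize}
Let $c$ be a real function on the arrows in $\tilde S$ with sum $1$ around each face. Its sum along a path is invariant under the relations. Hence there is a \emph{height function} on the vertices of $\Omega_Z$ such that every edge $e$ satisfies
\begin{equation}\label{height}
\hgt(\text{head})-\hgt(\text{tail})=\begin{cases}c(e)&\text{if $e$ is unmatched,}\\c(e)-1&\text{if $e$ is matched.}\end{cases}
\end{equation}

Condition (2) and Lemma \ref{bigon} are preserved when all arrows are reversed: reflect the matrices in the antidiagonal. So the paths $\cdots r_{2j-2}r_{2j}w$, which have a beginning but no end, give a second surface $\Omega_Z^*$. It has the same four properties, and it has a height function satisfying \eqref{height}.

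\subsection{Two strands that face each other}

\begin{lemma}\label{facing}
Suppose that $\tilde S$ is a plane. Let $Z,Z'$ be special strands. Let $T,T'$ be half-planes whose complements are far apart, with $T$ far from $Z$ and $T'$ far from $Z'$. Suppose that $\Omega=\Omega_Z$ has a sheet over $T$ and that $\Omega'=\Omega^*_{Z'}$ has a sheet over $T'$. Then each has exactly one such sheet, and $Z$ and $Z'$ have the same sign.
\end{lemma}
\begin{proof}
\emph{Step 1: the fibre product.} Let $\Sigma=\Omega\times_{\tilde S}\Omega'$. The part of $\Omega$ over $T'$ is connected, because $\Omega$ is connected and every sheet over $T$ meets this part in a connected set. The same holds for $\Omega'$ over $T$. The surface $\Sigma$ is a union of copies of these two parts, and any two copies of different kinds overlap. So $\Sigma$ is connected. Its boundary consists of one copy of $Z$ for each sheet of $\Omega'$ and one copy of $Z'$ for each sheet of $\Omega$. The edges and loose half-edges cut $\Sigma$ into whole faces and boundary cells.

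A function $c$ as above exists because $H^2(\tilde S)=0$. Define the \emph{level} of a vertex of $\Sigma$ as the height in $\Omega$ minus the height in $\Omega'$, normalized to be an integer. Along an edge it drops by one if the edge is matched only in $\Omega$, rises by one if it is matched only in $\Omega'$, and is constant otherwise. By Lemma \ref{meets} the level increases weakly from $-\infty$ to $+\infty$ along the outer path of each copy of $Z$. It decreases weakly from $+\infty$ to $-\infty$ along the outer path of each copy of $Z'$.

If the lemma fails, there are thus two boundary lines along which the level varies in the same sense with respect to the boundary orientation. Join them by an embedded arc. Their high ends lie on opposite sides of this arc. Let $C$ be a curve in the interior that comes in from the high end of the first line, follows the arc, and leaves towards the high end of the second line. A parallel copy of the arc meets $C$ exactly once.

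For an edge or loose half-edge $e$, let $\iota(e)$ be its intersection number with $C$. The sum of $\iota$ around each cell is zero. Define the level of $e$ as the largest level of its vertices. Then the support of $\iota$ has level bounded below. We will show that $\iota$ is the coboundary $\delta\psi$ of a function on the vertices, extended by zero on $\partial\Sigma$. This contradicts the existence of the parallel arc.

\emph{Step 2: removing one level.} Suppose that a cocycle $\iota$ vanishes in levels below $k$. We construct a function $\psi$ supported in level $k$ such that $\iota-\delta\psi$ vanishes in level $k$ as well. Repeating this for increasing $k$ and adding up the functions finishes the proof.

Let $(x,x')$ be a vertex of level $k$. Choose a path that represents $x$ and lift it backwards to $\Sigma$. It is unmatched in $\Omega$, so the level cannot rise. Stop as soon as the lift reaches a lower level or the boundary. This does happen, since otherwise the lift would eventually follow the outer path of a copy of $Z$ backwards. Let $\psi(x,x')$ be the sum of $\iota$ over the part traversed.

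To see that this is well defined, consider a substitution $\bar e^+\leftrightarrow\bar e^-$ whose end $t(e)$ is reached in level $k$. The edge $e$ is matched in $\Omega$, and we look at the two cells next to it.
\begin{itemize}
\item If $e$ is also a matched edge of $\Omega'$, both cells are whole faces that lie in level $k$. Both lifts arrive at the head of $e$, and both contribute $-\iota(e)$.
\item Otherwise each lift stops inside its cell. In a whole face it stops after the edge that is matched in $\Omega'$, and in a boundary cell after the incoming loose half-edge. Apart from $e$ and the part traversed, all edges and half-edges of the cell have level $k-1$. So again both lifts contribute $-\iota(e)$.
\end{itemize}

This calculation also shows that $\iota=\delta\psi$ on the edges of level $k$ that are matched in $\Omega$. The other edges of level $k$ have their head in level $k$, and for them the equality holds by definition. Finally, the relations of the boundary cells show that along a boundary line $\iota-\delta\psi$ has the same value, up to sign, on all loose half-edges of level at most $k$. This value is zero near the low end of the line.
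\end{proof}

\subsection{The contradiction}

\begin{proof}[Proof of Theorem \ref{converse}]
Suppose first that $\gamma=1$ for some special strand $Z$. By uniqueness of lifts, $\tau$ generates a free action of $\Z$ on $\Omega_Z$. The quotient is a connected oriented surface with one boundary circle. It is not compact, for otherwise this circle would be null-homologous and could not have nontrivial monodromy in a $\Z$-cover.

If $\tilde S$ is the sphere, take a point of the quotient at a large distance from the boundary. The whole sphere lifts through this point, which contradicts connectedness. If $\tilde S$ is a plane, then $\Omega_Z$ has points over the exterior of a large disc around $Z$. Indeed, the fibres of the quotient over the two ends of an arrow differ by finitely many points, so the quotient would otherwise be compact. Since $\tau$ acts freely, $\Omega_Z$ has infinitely many sheets over every half-plane far from $Z$, and so does $\Omega_Z^*$. This contradicts Lemma \ref{facing} for a distant translate $Z'$ of $Z$.

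So $\tilde S$ is a plane and $\gamma\ne1$ for both signs. Each special strand $Z$ then stays at bounded distance from an axis of $\gamma$, and it has two far sides. A path from one far side to the other crosses $Z$ algebraically once, and the fibre of $\Omega_Z$ gains or loses a point at each crossing. The numbers of sheets over the two sides, which may be infinite, therefore satisfy $n_1=n_2+1$. In the same way $n_1^*=n_2^*+1$ for $\Omega_Z^*$, with the same labelling of the sides.

Suppose that $S$ is hyperbolic. Take special strands $Z,Z'$ of opposite signs, and half-planes $T,T'$ far out on their first sides. The pairs of fixed points of deck transformations are dense among pairs of points at infinity. So after moving $Z'$ and $T'$ by a deck transformation, the complement of $T'$ lies deep inside $T$. This contradicts Lemma \ref{facing}.

Finally suppose that $S$ is a torus. If $n_2^*=0$, then $n_1^*=1$. If $n_2^*>0$, then Lemma \ref{facing}, applied to a translate $Z'$ of $Z$ far out on the first side, gives $n_1=1$. So one of $\Omega_Z$ and $\Omega_Z^*$ has a single sheet over a $\gamma$-invariant half-plane, and $\tau$ preserves this sheet.

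Average the perfect matching of the sheet over larger and larger squares of translates, and pass to a limit. This gives a function $c$ that is invariant under all deck transformations and has sum $1$ around each face. For this $c$ the function $\hgt\circ\tau-\hgt$ is constant. Compute it with \eqref{height} along the outer path at the boundary, and also along a translate of the outer path deep inside the sheet. The first path is unmatched, so the second is unmatched too. This contradicts Lemma \ref{meets}.
\end{proof}

\section{Two inconsistent dimers}

\begin{example}
Let $Q$ be an oriented $n$-gon on the sphere, with $n\ge3$. The mirror has genus $g$ and one puncture if $n=2g+1$, and genus $g$ and two punctures if $n=2g+2$. Choose all $\kappa_v$ in the positive face and put $x=\sum a$ and $y=\sum a^*$. Then
\[
\Pi=\C[x,y]\rtimes\Z_n,\qquad dx=0,\qquad dy=-xy^2,\qquad\ell=x^n .
\]
By Theorem \ref{main} this Noetherian curved algebra is a mirror of these surfaces. The Jacobi algebra is only the algebra $K_f$ of one face.

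For any dimer, $\chi(S^\vee)=\#\text{faces}-\#\text{arrows}$. As faces have length at least $3$, the value $-1$ occurs only for two triangles. These can be glued in two ways. One gives the dimer of $\C[x,y,z]$, whose mirror is the pair of pants, and the other gives the case $n=3$ above. So the torus with one puncture has no consistent mirror dimer.
\end{example}

\begin{example}
Theorem \ref{converse} concerns the natural functor. Here is a dimer for which there is no other isomorphism either. Take the torus dimer of $\C[x,y,z]$ and subdivide $x$ as $ba$. The result still has the perfect matching $\{y\}$.

The element $\rho=yz-zy$ of $J$ satisfies $a\rho=\rho b=0$. So for every word $w$ in $y$ and $z$, the matrix $\smat{0&\rho w\rho\\0&0}$ is a closed morphism $P_b\to P_a$. Killing the new vertex maps $J$ onto the free algebra $\C\langle y,z\rangle$, and it kills the upper right entry of every coboundary. These morphisms are therefore independent in cohomology, and the cohomology grows exponentially with path length.

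The gentle algebra, on the other hand, is a finite module over the polynomial ring in one central element, the sum of the full loops around the punctures. So the two are not isomorphic even as ungraded algebras.
\end{example}

\appendix
\section{Morphisms between arrow factorizations}\label{app}

We prove Proposition \ref{basis}. We first compute with the part of the differential that does not involve the paths $\bar a^\pm$.

\subsection{Straight words}
We say that the letter $a$ \emph{leads} from $t^\pm(a)$ to $h^\pm(a)$, and that $a^*$ leads from $h^\pm(a)$ to $t^\mp(a)$. A \emph{straight word} from $\kappa$ to $\lambda$ is a word without subwords $aa^*$ and $a^*a$ whose letters lead successively from $\kappa$ to $\lambda$. Exactly two letters lead away from each corner. So a nontrivial straight word either is unstarred and runs around a face, or is starred and runs backwards along a zigzag path.

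\begin{lemma}\label{straight}
Let $\kappa$ and $\lambda$ be corners at $v$ and $v'$. The straight words from $\kappa$ to $\lambda$ form a basis for the cohomology of $e_{v'}\Pi e_v$ with the differential $d'_{\lambda\kappa}u=d'u+\eta_\lambda u-(-1)^{|u|}u\eta_\kappa$.
\end{lemma}
\begin{proof}
Let $U$ be the algebra generated over the vertices by the letters and by loops $\partial_\lambda$, subject to
\begin{gather*}
\partial_\lambda^2\to0,\qquad a^*a\to\partial_{t^-}-\partial_{t^+},\qquad aa^*\to\partial_{h^-}-\partial_{h^+},\\
a\partial_{t^\pm}\to\partial_{h^\pm}a,\qquad a^*\partial_{h^\pm}\to-\partial_{t^\mp}a^* .
\end{gather*}
These are the top parts of \eqref{rel} when $a^*$ and $\partial_\lambda$ have weight $1$. So $U$ acts on $\Pi e_v$, with $\partial_\lambda$ acting as $d'_{\lambda\kappa}$. The relations also imply $m_v=0$. We get maps
\[
\Pi e_v\to Ue_v/U\partial_\kappa\to\Pi e_v
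\]
whose composite is the identity. Modulo terms from $\Pi$, any $\partial_\lambda$ can be moved to the right end of a word and changed into $\partial_\kappa$. So the first map is onto, and both are isomorphisms.

Denote the generator of this module by $\bullet$. Read the relations as rewriting rules, and add their consequences $\partial_\lambda w\bullet\to0$ for all straight words $w$ from $\kappa$ to $\lambda$. Each rule shortens a word or moves a loop to the left, so rewriting terminates. We check the ambiguities, writing $x$ for a letter and $x^{**}=x$.
\begin{itemize}
\item The words $\partial_\lambda^3$, $x\partial_\lambda^2$ and $\partial_\lambda^2w\bullet$ reduce to $0$ in both ways.
\item The word $aa^*a$ reduces to $(\partial_{h^-}-\partial_{h^+})a$ in both ways, and $a^*aa^*$ to $(\partial_{t^-}-\partial_{t^+})a^*$.
\item The word $a^*a\partial_{t^\pm}$ reduces to $\pm\partial_{t^\mp}\partial_{t^\pm}$ in both ways, and $aa^*\partial_{h^\pm}$ to $\pm\partial_{h^\mp}\partial_{h^\pm}$.
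\item Consider $x\partial_\lambda w\bullet$, where $x$ leads from $\lambda$ to $\lambda'$. We must show that $\partial_{\lambda'}xw\bullet$ reduces to $0$. This is clear if $xw$ is straight. Otherwise $w=x^*w_1$, where $w_1$ ends at a corner $\lambda_1$, and we get $\pm\partial_{\lambda'}(\partial_{\lambda'}-\partial_{\lambda_1})w_1\bullet\to0$.
\end{itemize}
By the diamond lemma \cite{Be} the irreducible words form a basis. Left multiplication by $\partial_\lambda$ kills those whose leftmost symbol is $\partial_\lambda$, and it kills the straight words from $\kappa$ to $\lambda$. It maps the remaining irreducible words at $v'$ bijectively onto those of the first kind.
\end{proof}

\subsection{The top part of the differential}
Give a monomial in position $(i,j)$ of a matrix in $\Hom_\Pi(P_b,P_a)$ the \emph{weight} $(\text{number of stars})+i-j$. Let $\alpha$ be its number of unstarred letters. Then $D=D'+D''$, where $D''$ collects the terms that contain a path $\bar e^\pm$ and lowers the weight by one. The part $D'$ raises both the weight and $\alpha$ by one.

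The matrices $g_a$ have weight $0$. For a zigzag path $Z=(a_0,\dots,a_n)$ the part of $\zeta(Z)$ of highest weight has weight $n$. Call it $\zeta'(Z)$.

\begin{lemma}\label{top}
The $\zeta'(Z)$ form a basis for the cohomology of $D'$.
\end{lemma}
\begin{proof}
The complex is an extension of its two columns. The column of $\kappa\in\{t^+(b),h^+(b)\}$ is the cone of left multiplication by $a$ between the complexes of Lemma \ref{straight} for $\lambda=t^+(a)$ and $\lambda=h^+(a)$. On cohomology this map sends the unstarred straight words, the trivial one included, bijectively onto the nontrivial unstarred ones. It kills the nontrivial starred words, because no straight word contains letters of both kinds.

So the cohomology of each column lies in degree $\alpha=0$, and the connecting map between the columns vanishes. The total cohomology has a basis indexed by the straight words without unstarred letters from $t^+(b)$ or $h^+(b)$ to $t^+(a)$ or $h^+(a)$, except for a trivial word at $t^+(a)$.

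These words correspond bijectively to the zigzag paths from $a$ to $b$. For $n\ge1$ take $w=a_1^*\cdots a_{n-1}^*$, add $a^*$ on the left if the first turn is negative, and add $b^*$ on the right if the last turn is negative. For $n=0$ take the trivial word at $h^+(a)$. In each case the weight is $n$.

There are no coboundaries with $\alpha=0$, so it remains to show that the $\zeta'(Z)$ of weight $n$ are linearly independent matrices. This is clear for $n=0$. For $n\ge1$ there is at most one path for each sign of the first turn. The first column of $\zeta'(Z)$ is $\pm\smat{0\\w}$ if this turn is positive and $\pm\smat{-a^*w\\w}$ if it is negative. These are independent, because there are no relations among words in the starred letters.
\end{proof}

\subsection{The full differential}

\begin{proof}[Proof of Proposition \ref{basis}]
The weight is bounded below. Divide $\Hom_\Pi(P_b,P_a)$ by the span of the cocycles $\zeta(Z)$ and filter by increasing weight. The associated graded complex is acyclic by Lemma \ref{top}. So the quotient is acyclic, which proves the first statement.

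For the completion use the grading by $2\alpha+\text{weight}$, which defines the same topology as path length. Here $D'$ has degree $3$, and a term of $D''$ that comes from a face of length $m$ has degree $2m-3\ge3$. The entries $1$ and $-r$ of a morphism $\beta$ have degrees $1$ and $2m-5\ge1$. So the lowest part of $D$ is $D'$ plus terms of lower weight, and the lowest part of $\zeta(Z)$ is $\zeta'(Z)$ plus terms of lower weight. By the previous argument, the lowest parts of the $\zeta(Z)$ form a basis for the cohomology of the lowest part of $D$. The filtration by this degree is complete, and the second statement follows.
\end{proof}

\end{document}
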